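\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fps}{\mathbb{C}\langle\!\langle\mathfrak{z}\rangle\!\rangle}
\newcommand{\cdn}{\mathbb{C}^{(n\times n)\cdot d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\scr}{\mathscr}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\row}{\mathrm{row}}
\DeclareMathOperator{\ls}{ls}
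\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Nevanlinna characteristics and operator realizations\\ of non-commutative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A formal power series $f$ in $d$ non-commuting variables can be evaluated at any jointly nilpotent $d$-tuple $X$ of $n\times n$ matrices. We define its \emph{Nevanlinna characteristic}, $T_f(r)$, as the supremum of $\frac1{2n}\log\det(I+f(X)^*f(X))$ over all such tuples of norm at most $r$. We prove that, up to constants depending only on $d$, this is the least logarithmic volume expansion of an operator realization of $f$. It follows that $f$ has a compact realization if and only if it is meromorphic along every complex line through the origin, at every matrix size $n$, with characteristic $O(n)$ on every ball. This is an intrinsic description of the uniformly meromorphic non-commutative functions of Augat, Martin and Shamovich that are regular at the origin.

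We also prove that $f$ has a realization in the Schatten $p$-class if and only if $\log\det(I+f(X)^*f(X))=O(n+\|X\|_{p,\infty}^p)$ on nilpotent tuples. In one variable the Schatten $p$-class field is the field of meromorphic functions of convergence class $p$. In several variables there are entire functions of order zero with no Schatten class realization.
\end{abstract}

\section{Introduction}

Let $A=(A_1,\dots,A_d)$ be bounded operators on a separable complex Hilbert space $\cH$, and let $b,c\in\cH$. The triple $(A,b,c)$ is called a \emph{realization} of the free formal power series
\[
f(\fz)=\sum_{\om\in\F^d}\hat f_\om\,\fz^\om\in\fps,\qquad \hat f_\om=b^*A^\om c,
\]
and we write $f\sim(A,b,c)$. Here $\F^d$ is the set of words $\om=i_1\cdots i_m$ in the letters $1,\dots,d$, and $A^\om=A_{i_1}\cdots A_{i_m}$. Such a series is a non-commutative (NC) function in the sense of \cite{KVV}. Its value at a small tuple $X\in\cdn$ of $n\times n$ matrices is
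\[
f(X)=(I\otimes b^*)(I-X\otimes A)^{-1}(I\otimes c),\qquad X\otimes A:=\sum_j X_j\otimes A_j .
\]

The class of operators from which $A$ can be chosen reflects the global behaviour of $f$. By the Kleene--Sch\"utzenberger theorem, $f$ is rational exactly when $\cH$ can be taken finite-dimensional \cite{BR}. Augat, Martin and Shamovich \cite{AMS} proved that $f$ is \emph{uniformly entire}, meaning that it has infinite radius of convergence, exactly when $A$ can be taken compact and jointly quasinilpotent. They also proved that, for $d=1$, compact realizations describe the functions that are meromorphic in $\C$ and regular at $0$. For general $d$ they took the ring $\scr O_0^{\scr C}$ of series with compact realizations as the definition of the \emph{uniformly meromorphic} NC functions regular at $0$. Realizations in the Schatten classes $\scr T_p$ give a strictly increasing chain of subrings $\scr O_0^{\scr T_p}$, with universal skew fields of fractions $\scr M_0^{\scr T_p}$. This work builds on the local theory of \cite{KVVo}. It has since been extended to matrix centres \cite{KMT}, to fractions of analytic functions on balls \cite{AMS2}, and to evaluations in finite von Neumann algebras \cite{AMST}.

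In all of these papers a meromorphic NC function is given by a formula, either a realization or a rational expression in analytic functions. To our knowledge there has been no way, for $d\ge2$, to recognize one from its values. The problem of finding a more intrinsic, local, definition is raised in \cite[Section 6.1]{AMS}, and the last paragraph of that paper asks how the Schatten classes are related to order of growth. Meromorphy at each matrix size is not enough. Indeed, let $p_k\neq0$ be homogeneous polynomial identities for $k\times k$ matrices, of distinct degrees. Then $\sum c_kp_k$ is a polynomial at each size, but it has no realization if the $c_k$ grow quickly. Some bound that is uniform in the size is needed. For entire functions it is a bound on the norm. We show that for meromorphic functions it is a bound on the Nevanlinna characteristic.

Estimates for determinants of Taylor coefficients of functions of bounded characteristic in one variable go back to Cantor \cite{Can}. O.~Nevanlinna \cite{Nev} measured the growth of matrix and operator-valued meromorphic functions by their singular values, and our upper bound, Proposition \ref{upper}, is an estimate of that kind. The difficulty lies in the converse, where a single Hilbert space has to be built out of bounds on determinants. To do this we evaluate $f$ at nilpotent Gaussian block matrices. In the large size limit the determinant is governed by the matrix Dyson equation \cite{HRS}. That equation has been used by Kargin \cite{Kar}, following Mai and Speicher \cite{MS}, to express Fuglede--Kadison determinants through optimization over positive matrices. In our setting it becomes a coupled pair of Riccati equations, reminiscent of LQG balancing in control theory \cite{JS}. We turn their solutions into Hilbert norms by the method of real interpolation \cite{BL}, and we average these norms using geodesic convexity, as in Kempf--Ness theory \cite{KN}.

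\subsection{Outline}

Section 2 collects background. In Section 3 we introduce the characteristic
\[
T_f(r):=\sup\Big\{\tfrac1{2n}\log\det\big(I+f(X)^*f(X)\big)\ \Big|\ n\ge1,\ X\in\cdn\text{ jointly nilpotent},\ \|X\|_\row\le r\Big\},
\]
where $\|X\|_\row=\|\sum X_jX_j^*\|^{1/2}$. It is defined, possibly as $+\infty$, for every formal series. We compare it with
\[
S_f(r):=\inf_{(A,b,c)\sim f}\Big(\log^+(\|b\|\,\|c\|)+\sum_{j=1}^d\sum_{i\ge1}\log^+\big(r\,s_i(A_j)\big)\Big),
\]
where $s_i$ denotes the $i$th singular value and $\inf\emptyset=+\infty$. Section 4 contains our main construction, which produces a realization from determinant bounds. The next two results are deduced from it in Section 5.

\begin{thm*}[Theorem \ref{duality}]
There is a constant $C$, depending only on $d$, such that for all $f\in\fps$ and $r>0$,
\[
T_f(r)\le C\big(1+S_f(Cr)\big)\qquad\text{and}\qquad S_f(r)\le C\big(1+T_f(Cr)\big).
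\]
\end{thm*}

This has content even for polynomials, since $C$ does not depend on the degree. In the next statement $T(r,F)$ is the classical characteristic of a meromorphic matrix function of one variable $z$.

\begin{thm*}[Theorem \ref{compact}]
For $f\in\fps$ the following are equivalent.
\begin{enumerate}
\item[(i)] $f$ has a compact realization.
\item[(ii)] For every $X\in\cdn$ the series $f(zX)$ defines a meromorphic function of $z\in\C$, and for every $r>0$ the quotient $\frac1nT(r,f(zX))$ is bounded over all $n$ and all $\|X\|_\row\le1$.
\item[(iii)] $T_f(r)<\infty$ for every $r>0$.
\end{enumerate}
\end{thm*}

Section 6 treats the Schatten classes. Put $\|X\|_{p,\infty}:=\max_{i,j}i^{1/p}s_i(X_j)$.

\begin{thm*}[Theorem \ref{schatten}]
Let $0<p<\infty$. A series $f$ has a realization with $A_1,\dots,A_d\in\scr T_p$ if and only if there is a constant $C$ such that
\[
\log\det\big(I+f(X)^*f(X)\big)\le C\big(n+\|X\|_{p,\infty}^p\big)
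\]
for all $n$ and all jointly nilpotent $X\in\cdn$.
\end{thm*}

We then answer the closing questions of \cite{AMS}. It is suggested there that, for $d=1$, the field $\scr M_0^{\scr T_p}$ might be generated by the entire functions of order at most $p$. This is correct except at the boundary: the field consists of the meromorphic functions with $\int^\infty T(r,f)r^{-p-1}dr<\infty$ (Corollary \ref{onevar}). For every $d$, quasinilpotent $\scr T_p$ realizations define entire functions of order at most $p$ (Proposition \ref{order}). For $d\ge2$ the converse fails for every $p$, even for functions of order zero (Example \ref{palin}). Thus growth on balls cannot replace the weak Schatten norm in the last theorem.

\section{Background}

\subsection{Realizations and seminorms}

Let $\cV=\C\langle\fz\rangle$ be the free algebra, let $\cV_m$ be the polynomials of degree at most $m$, and let $L_j$ be left multiplication by $\fz_j$. A series $f$ defines a linear functional $\varphi$ on $\cV$ by $\varphi(\fz^\om)=\hat f_\om$. A seminorm on $\cV$ that comes from a semi-inner product is \emph{admissible} if $\varphi$ and the $L_j$ are bounded for it. The operators $L_j$, the functional $\varphi$ and the vector $1$ then form a realization of $f$ on the completion. Conversely, each realization gives the admissible seminorm $q\mapsto\|q(A)c\|$. A realization is \emph{minimal} if the vectors $q(A)c$ are dense and the vectors $q(A)^*b$ are dense. Every realization has a compression that is a minimal realization of the same series \cite[Section 3.2]{AMS}.

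A tuple $X$ is \emph{jointly nilpotent} if $X^\om=0$ for all long words, in which case $f(X)=\sum\hat f_\om X^\om$ is a finite sum. For arbitrary $X$, $f(zX)$ denotes the formal series $\sum_m z^m\sum_{|\om|=m}\hat f_\om X^\om$.

\subsection{Singular values}

For a bounded operator $B$ between Hilbert spaces, $s_i(B)$ is the distance from $B$ to the operators of rank less than $i$. These numbers decrease to the essential norm of $B$. The \emph{total logarithmic size} of $B$ \cite{Nev} is
\[
\ls(B):=\sum_i\log^+s_i(B).
\]
It is additive on direct sums, it does not increase under restriction or compression, and it vanishes exactly on contractions. In finite dimensions $\ls(B)=\max_{l\ge0}\log\|\wedge^lB\|$, so that $\ls(B_1B_2)\le\ls(B_1)+\ls(B_2)$. For a square matrix $F$ put
\[
\ell(F):=\tfrac12\log\det(I+F^*F).
\]
By the Cauchy--Binet formula, $e^{2\ell(F)}$ is the sum of the squared moduli of all minors of $F$, including the empty minor $1$.

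We identify inner products on a finite-dimensional Hilbert space $E$ with positive definite operators $W$. For $B:E'\to E$, we write $\ls(B;W',W):=\ls(W^{1/2}BW'^{-1/2})$ for the size of $B$ as a map $(E',W')\to(E,W)$. The inner products on $E$ form a symmetric space of non-positive curvature. Any finite family of them has a unique \emph{barycentre}, which minimizes the sum of the squared distances to its members.

\begin{lem}\label{jensen}
Let $\overline W'$ and $\overline W$ be the barycentres of $W'_1,\dots,W'_u$ and $W_1,\dots,W_u$. Then
\[
\ls(B;\overline W',\overline W)\le\frac1u\sum_{t=1}^u\ls(B;W'_t,W_t).
\]
\end{lem}

\begin{proof}
Along a geodesic in the product of the two symmetric spaces, $B$ has the singular values of $e^{xD}B_0e^{-xD'}$ for some $B_0$ and some self-adjoint $D,D'$. The $l$th exterior power of this operator is an entire function of $x$ whose norm depends only on $\re x$. By the three lines theorem the logarithm of this norm is convex. Hence $\ls(B;\cdot,\cdot)$ is a continuous, geodesically convex function. Barycentres in the product are computed coordinatewise. The claim is now Jensen's inequality for barycentres in non-positively curved spaces \cite[Theorem 6.2]{Stu}.
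\end{proof}

\subsection{The matrix Dyson equation}

Let $\mathsf s=\sum a_e\otimes\mathsf s_e$, where the $a_e$ are finitely many self-adjoint matrices and the $\mathsf s_e$ are free standard semicircular elements with respect to a trace $\tau$. Put $\eta(\Gamma)=\sum a_e\Gamma a_e$. If $\Lambda$ is a matrix with positive definite real part, then $\Gamma:=(\mathrm{id}\otimes\tau)(\Lambda+i\mathsf s)^{-1}$ satisfies
\begin{equation}\label{dyson}
\Gamma^{-1}=\Lambda+\eta(\Gamma);
\end{equation}
see \cite{HRS} or \cite[Chapter 9]{MiSp}. Moreover,
\begin{equation}\label{action}
(\Tr\otimes\tau)\log|\Lambda+i\mathsf s|=\log|\det\Gamma^{-1}|-\tfrac12\re\Tr\big(\Gamma\eta(\Gamma)\big).
\end{equation}
This is a form of the determinant identity in \cite{Kar}. To check it, replace $\Lambda$ by $\Lambda+x$ with $x\ge0$. By (\ref{dyson}) and the symmetry $\Tr(\Gamma_1\eta(\Gamma_2))=\Tr(\Gamma_2\eta(\Gamma_1))$, both sides have derivative $\re\Tr\Gamma$. Their difference tends to $0$ as $x\to\infty$.

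We use two standard facts about independent $N\times N$ matrices with independent, centred, complex Gaussian entries of variance $1/N$. Almost surely they converge in $*$-distribution to a free circular family \cite{MiSp}. Almost surely the norm of a fixed $u\times v$ array of them converges to $\sqrt u+\sqrt v$ \cite{HT}.

\section{The Nevanlinna characteristic}

In the notation above, $T_f(r)$ is the supremum of $\frac1n\ell(f(X))$ over jointly nilpotent $X\in\cdn$ with $\|X\|_\row\le r$. It obeys the usual rules. Horn's inequalities give $T_{fg}\le T_f+T_g$. Since $\det f(X)=\hat f_\emptyset^{\,n}$, there is also a first main theorem, $T_{1/f}=T_f-\log|\hat f_\emptyset|$ when $\hat f_\emptyset\ne0$.

\begin{defn}
Let $F$ be a square matrix function that is meromorphic near $|z|\le r$ and regular at $0$. Let $\nu(w)$ be the largest order of a pole at $w$ among the minors of $F$. Then
\[
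T(r,F):=\frac1{2\pi}\int_0^{2\pi}\ell\big(F(re^{i\theta})\big)\,d\theta+\sum_{|w|<r}\nu(w)\log\frac r{|w|}.
\]
\end{defn}

This is the characteristic of the holomorphic curve formed by the minors of $F$. For scalar $F$ it differs from Nevanlinna's characteristic by a bounded term. If $X$ is jointly nilpotent, then $f(zX)$ is a polynomial, so $\ell(f(zX))$ is a non-negative subharmonic function of $z$. The Poisson inequality then gives
\begin{equation}\label{poisson}
\ell(f(X))\le3\,T(2,f(zX))=3\,T(1,f(2zX)).
\end{equation}

\begin{prop}\label{upper}
Let $f\sim(A,b,c)$ and $X\in\cdn$, and suppose that $\sigma:=\sum_j\ls(6d\,X_j\otimes A_j)$ is finite. Then $f(zX)$ is meromorphic in $|z|<2$, and
\[
T(1,f(zX))\le n\log^+(\|b\|\,\|c\|)+C(n+\sigma),
\]
where $C$ depends only on $d$.
\end{prop}

\begin{proof}
Multiplying an $n\times n$ matrix by a scalar $\theta\ge1$ increases $\ell$ by at most $n\log\theta$. We may therefore assume that $\|b\|,\|c\|\le1$. Split off from each $X_j\otimes A_j$ the singular values that exceed $1/(2d)$. Each of them contributes more than $1$ to $\sigma$, so there are $k\le\sigma$ of them in all. We obtain
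\[
X\otimes A=Y+UDV,\qquad\|Y\|\le\tfrac12,\qquad\|U\|,\|V\|\le\sqrt d,
\]
where $D$ is the $k\times k$ diagonal matrix of these singular values. Thus $\|D^{-1}\|\le2d$ and $\log\det D\le\sigma$. Put $R=(I-zY)^{-1}$, $\beta=I\otimes b$ and $\gamma=I\otimes c$. By the Woodbury identity, $F(z)=f(zX)$ is the Schur complement of the upper left corner of the $(k+n)\times(k+n)$ matrix
\[
\mathcal N(z)=\begin{pmatrix}D^{-1}-zVRU&-VR\gamma\\ z\beta^*RU&\beta^*R\gamma\end{pmatrix}.
\]
This matrix is holomorphic in $|z|<2$, and on $|z|\le1$ its norm is bounded in terms of $d$. Let $\Delta(z)=\det(I-zDVRU)$, so that $\Delta(0)=1$. The product of $\Delta$ with a minor of $F$ is $\det D$ times the minor of $\mathcal N$ obtained by adjoining the first $k$ rows and columns. Hence $\Delta$ cancels the poles of all minors of $F$, and on $|z|=1$ we have
\[
\log|\Delta|+\ell(F)\le\log\det D+\ell(\mathcal N)\le\sigma+C(k+n).
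\]
By Jensen's formula for $\Delta$, the mean of the left side over the circle is at least $T(1,F)$.
\end{proof}

The singular values of a tensor product are the products of the singular values of its factors. In particular,
\begin{equation}\label{tensor}
\ls(X_j\otimes A_j)\le n\ls(\|X\|_\row A_j).
\end{equation}

\section{Realizations from determinant bounds}

Throughout this section $0<p<\infty$ is fixed, and
\[
\la:=2^{1/p},\qquad\kappa:=\frac{3\la^2}{\la-1}.
\]
The letter $C$ denotes constants that depend only on $p$ and $d$. One such constant, $C_0\ge1$, will be fixed in Lemma \ref{interp}. For $K\in\{0,1,\dots,\infty\}$ put
\[
\Phi_K(B):=\sum_{k=0}^K2^{-k}\ls(\la^kB/C_0),
\]
and define $\Phi_K(B;W',W)$ accordingly. Note that $\log^+\|B\|\le\log C_0+\Phi_K(B)$.

\begin{thm}\label{main}
Let $f\in\fps$, $\Theta\ge1$ and $K\in\{0,1,\dots,\infty\}$. Suppose that $\ell(f(X))\le\Theta n$ for all $n$ and all jointly nilpotent $X\in\cdn$ such that
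\begin{equation}\label{profile}
s_i(X_j)\le\kappa\min\{\la^K,(n/i)^{1/p}\}\qquad(1\le i\le n,\ 1\le j\le d).
\end{equation}
Then $f$ has a realization with $\|b\|\le1$ and $\log^+\|c\|+\sum_j\Phi_K(A_j)\le C\Theta$.
\end{thm}

The proof has three stages. Gaussian test points produce a long chain of positive matrices satisfying Riccati inequalities. Interpolation turns these into a chain of norms, with each $L_j$ small as a map from one norm to the next. Averaging then replaces the chain by a single norm. In the first two stages $K$ is finite.

\begin{defn}
A \emph{scale} on a finite-dimensional Hilbert space is a sequence $\cS=(P_k,Q_k)_{k=0}^K$ of positive definite operators such that, for $0\le k<K$,
\[
\la P_k\le P_{k+1}\le2\la P_k,\qquad\la Q_k\le Q_{k+1}\le2\la Q_k .
\]
Let $\mu_{k,1},\mu_{k,2},\dots$ be the eigenvalues of $P_kQ_k$ in decreasing order, and put
\[
G_k:=(Q_k+P_k^{-1})^{-1},\quad H_k:=(P_k+Q_k^{-1})^{-1},\quad
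\cE_k:=\sum_{i:\,\mu_{k,i}>1}\log(1+\mu_{k,i}),\quad\cE(\cS):=\sum_{k=0}^K2^{-k}\cE_k .
\]
Primes denote the same objects for a second scale $\cS'$. An operator $B$ \emph{links} $\cS'$ to $\cS$ if
\begin{equation}\label{link}
\la^{2k}BG'_kB^*\le P_k\quad\text{and}\quad\la^{2k}B^*H_kB\le Q'_k\qquad(0\le k\le K).
\end{equation}
\end{defn}

\subsection{Gaussian test points}

Fix $h\ge1$ and let $E=\cV_h$, with the monomials as an orthonormal basis. In this subsection $A_j$ is the operator $L_j$ followed by deletion of the terms of degree $h+1$, while $c=1$ and $b^*=\varphi|_E$. Thus $b^*A^\om c=\hat f_\om$ for $|\om|\le h$.

\begin{lem}\label{gauss}
Assume the hypothesis of Theorem \ref{main} with $K$ finite. Then there are scales $\cS_t=(P_{t,k},Q_{t,k})_k$ on $E$, for $0\le t\le h$, such that:
\begin{enumerate}
\item[(a)] $cc^*\le P_{t,0}$ and $bb^*\le Q_{t,0}$;
\item[(b)] each $A_j$ links $\cS_{t+1}$ to $\cS_t$, for $0\le t<h$;
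\item[(c)] $\sum_t\cE(\cS_t)\le C\Theta h$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The test point.} A \emph{site} is a triple $(t,k,a)$ with $0\le t\le h$, $0\le k\le K$ and $1\le a\le2^{K-k}$. We call $t$ its layer and $k$ its class. Attach a copy of $\C^N$ to each site, so that the total dimension is $n=N(h+1)(2^{K+1}-1)$. The block of $X_j$ from the site $(t+1,l,a')$ to the site $(t,k,a)$ is $v_{kl}^{1/2}$ times an $N\times N$ Gaussian matrix with entries of variance $1/N$, where
\[
v_{kl}:=\la^{k+l}\,2^{\min(k,l)-K}.
\]
These Gaussian matrices are independent, and all other blocks are zero. Then $X^\om=0$ for $|\om|>h$. Fix an outcome for which the almost sure statements of Section 2.3 hold, and let $N$ be large.

The part of $X_j$ that maps class $l$ to class $k$ has norm at most $3\la^{(k+l)/2}$. Hence the compression of $X_j$ to the classes $0,\dots,k$ has norm at most $3\sum_{l\le k}\la^l\le\kappa\la^{k-1}$. The remaining classes have dimension at most $2^{-k-1}n$, so this compression differs from $X_j$ by a matrix of rank at most $2^{-k}n$. It follows that $\|X_j\|\le\kappa\la^K$, and that $s_i(X_j)\le\kappa\la^{k-1}$ whenever $i>2^{-k}n$. The least such $k$ satisfies $\la^{k-1}\le(n/i)^{1/p}$. Therefore (\ref{profile}) holds, and $\ell(f(X))\le\Theta n$.

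Let $D$ act on class $k$ as the scalar $\la^{k/2}$. Then $D\ge I$ and $\log\det D\le n\log\la$. Comparing minors gives
\begin{equation}\label{weighted}
\ell\big(Df(X)D\big)\le(\Theta+2\log\la)\,n .
\end{equation}

\emph{Linearization.} Put $M=I-X\otimes A$. Since $X\otimes A$ is nilpotent of order at most $h+1$, we have $\det M=1$, and $\|M^{\pm1}\|$ is bounded in $N$. For $\eps>0$ let
\[
\mathcal M_N=\begin{pmatrix}\mathcal P&M\\-M^*&\mathcal Q\end{pmatrix},\qquad\mathcal P=D^2\otimes(cc^*+\eps I),\qquad\mathcal Q=D^2\otimes(bb^*+\eps I).
\]
Taking a Schur complement gives
\[
\det\mathcal M_N=\det\big(I+\mathcal P^{1/2}M^{-*}\mathcal QM^{-1}\mathcal P^{1/2}\big).
\]
At $\eps=0$ the right side equals $\exp2\ell(Df(X)D)$. The matrix on the right has size $n\dim E$, and it converges in norm as $\eps\to0$, uniformly in $N$. By (\ref{weighted}) we can therefore fix $\eps>0$ so that
\begin{equation}\label{detbound}
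\log\det\mathcal M_N\le C\Theta n\qquad\text{for all large }N .
\end{equation}

\emph{The limit.} Replace the Gaussian blocks in $\mathcal M_N$ by free circular elements. The result has the form $\Lambda+i\mathsf s$ of Section 2.3, where $\Lambda$ is the value at $X=0$ and
\[
i\mathsf s=\begin{pmatrix}0&-\mathsf y\\ \mathsf y^*&0\end{pmatrix},
\]
with $\mathsf y$ the circular version of $X\otimes A$. The matrices $\mathcal M_N$ are uniformly bounded and have real part at least $\eps$. Hence $\frac1N\log\det\mathcal M_N$ converges to the left side of (\ref{action}).

For members $\mathsf c,\mathsf c'$ of a free circular family, $\tau(\mathsf c\mathsf c')=0$ and $\tau(\mathsf c\mathsf c'^*)=\delta_{\mathsf c,\mathsf c'}$. Consequently
\[
\eta(\Gamma)=(\mathrm{id}\otimes\tau)(\mathsf y\Gamma_{22}\mathsf y^*)\ \oplus\ (\mathrm{id}\otimes\tau)(\mathsf y^*\Gamma_{11}\mathsf y),
\]
and both summands are block diagonal with respect to the sites. The corners $\Gamma_{11}$ and $\Gamma_{22}$ are positive, because the Schur complement formula shows that the diagonal corners of $(\Lambda+i\mathsf s)^{-1}$ are positive. By (\ref{dyson}), $\Gamma^{-1}$ is thus a direct sum over the sites of matrices
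\[
\begin{pmatrix}P_{t,k}&I\\-I&Q_{t,k}\end{pmatrix},\qquad P_{t,k},Q_{t,k}>0 .
\]
These depend only on the layer and the class, because the variances do. The inverse of this $2\times2$ block matrix has diagonal corners $H_{t,k}$ and $G_{t,k}$, in that order. So (\ref{dyson}) reads
\begin{align*}
P_{t,k}&=\la^k\Big(cc^*+\eps I+\sum_{l=0}^K\la^l2^{\min(k,l)-l}\sum_jA_jG_{t+1,l}A_j^*\Big),\\
Q_{t,k}&=\la^k\Big(bb^*+\eps I+\sum_{l=0}^K\la^l2^{\min(k,l)-l}\sum_jA_j^*H_{t-1,l}A_j\Big),
\end{align*}
where $G_{h+1,l}=H_{-1,l}=0$. Each bracket is non-decreasing in $k$, and at most doubles when $k$ increases by one. Hence each $\cS_t$ is a scale. Property (a) is clear, and the terms with $l=k$ give (b).

To prove (c) we evaluate (\ref{action}). Fix a site, omit the indices $t,k$, and let $\mu_i$ be the eigenvalues of $PQ$. This site contributes $\log\det(I+PQ)=\sum\log(1+\mu_i)$ to $\log|\det\Gamma^{-1}|$. The two blocks of $\eta(\Gamma)$ at this site are at most $P$ and $Q$. Hence its contribution to $\frac12\Tr(\Gamma\eta(\Gamma))$ is at most
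\[
\tfrac12\Tr(HP)+\tfrac12\Tr(GQ)=\sum_i\frac{\mu_i}{1+\mu_i}.
\]
The function $\log(1+\mu)-\mu/(1+\mu)$ is non-negative, and it is at least $\frac14\log(1+\mu)$ for $\mu\ge1$. Summing over the sites and using (\ref{detbound}), we get
\[
\tfrac14\sum_{t,k}2^{K-k}\cE_{t,k}\le C\Theta(h+1)2^{K+1},
\]
which is (c).
\end{proof}

\subsection{The norm of a scale}

\begin{lem}\label{interp}
For a scale $\cS$ put $W=W(\cS):=Q_0+\sum_kH_k$. The constant $C_0$ can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] If $B$ links $\cS'$ to $\cS$, then $\Phi_K(B;W',W)\le C\big(\cE(\cS)+\cE(\cS')\big)$.
\item[(b)] If $cc^*\le P_0$ and $bb^*\le Q_0$, then $|b^*\xi|\le\|\xi\|_W$ for all $\xi$, and $\log^+\|c\|_W\le C+\cE(\cS)$.
\end{enumerate}
\end{lem}

\begin{proof}
We shall use the inequalities $G_k\le P_k$, $G_k\le Q_k^{-1}$, $H_k\le Q_k$ and $H_k\le P_k^{-1}$. Write $\|\xi\|_R^2=\xi^*R\xi$, and put
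\[
\Omega_k:=\sum_{l\ge k}H_l,\qquad\Pi_k:=Q_K^{-1}+\sum_{l\ge k}G_l,\qquad\Omega:=\Omega_0,\qquad\Pi:=\Pi_0 .
\]

\emph{Step 1: $W^{-1}\le C\Pi$.} This is the fundamental lemma of real interpolation in the present setting. For positive definite $R_i$, the value of the form $(\sum R_i)^{-1}$ at $\xi$ is the minimum of $\sum\|\xi_i\|^2_{R_i^{-1}}$ over all decompositions $\xi=\sum\xi_i$. Given $\xi$, we may therefore write $\xi=u_k+v_k$ with
\[
\|u_k\|^2_{P_k^{-1}}+\|v_k\|^2_{Q_k}=\|\xi\|^2_{H_k}=:w_k .
\]
Put $u_{-1}=0$, $v_{-1}=\xi$ and $w_{-1}=\|\xi\|^2_{Q_0}$. Let $\xi_k=u_k-u_{k-1}=v_{k-1}-v_k$, so that $\xi=v_K+\sum_{k=0}^K\xi_k$. By the inequalities that define a scale,
\[
\|\xi_k\|^2_{G_k^{-1}}=\|\xi_k\|^2_{P_k^{-1}}+\|\xi_k\|^2_{Q_k}\le2w_k+4\la w_{k-1},\qquad\|v_K\|^2_{Q_K}\le w_K .
\]
Hence $\|\xi\|^2_{\Pi^{-1}}\le(3+4\la)\|\xi\|_W^2$, as claimed.

\emph{Step 2: singular values.} Suppose that $B$ links $\cS'$ to $\cS$. If $l\le m$, then $H_m\le\la^{l-m}P_l^{-1}$. If $l\ge m$, then $G'_l\le Q_l'^{-1}\le\la^{m-l}Q_m'^{-1}$. In both cases (\ref{link}) gives
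\[
\|H_m^{1/2}BG_l'^{1/2}\|\le\la^{-(m+l)/2}.
\]
For $l=K$ the same bound holds with $Q_K'^{-1}$ in place of $G'_K$. The operator $\Omega_k^{1/2}B\Pi_k'^{1/2}$ has the same norm as the block matrix formed by these operators with $m,l\ge k$. Therefore
\begin{equation}\label{tail}
\|\Omega_k^{1/2}B\Pi_k'^{1/2}\|\le C\la^{-k}.
\end{equation}

Let $\nu_k$ be the number of $i$ with $\mu_{k,i}>1$, so that $\nu_k\le\cE_k/\log2$. Since
\[
Q_k^{-1/2}H_kQ_k^{-1/2}=(I+Q_k^{1/2}P_kQ_k^{1/2})^{-1},
\]
the operator $Q_k-2H_k$ has exactly $\nu_k$ positive eigenvalues. Also $\sum_{l<k}H_l\le\sum_{l<k}Q_l\le CQ_k$. Hence $\Omega\le C\Omega_k+R$ for some $R\ge0$ of rank at most $\nu_k$. By Douglas' factorization lemma, $\Omega^{1/2}$ differs from some $U\Omega_k^{1/2}$, with $\|U\|\le C$, by an operator of rank at most $\nu_k$. The same argument, with $P'$ and $G'$ in place of $Q$ and $H$, shows that $\Pi'^{1/2}$ differs from some $\Pi_k'^{1/2}U'$, with $\|U'\|\le C$, by an operator of rank at most $\nu'_k$. Now put $B_1:=\Omega^{1/2}BW'^{-1/2}$. By Step 1 and (\ref{tail}), there is a constant $C_1\ge1$ such that
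\begin{equation}\label{sv}
\|B_1\|\le C_1,\qquad s_{\nu_k+\nu'_k+1}(B_1)\le C_1\la^{-k}\qquad(0\le k\le K).
\end{equation}

\emph{Step 3: conclusion.} For $0\le x\le1$, the number $\log^+(\la^kx)$ is at most $\log\la$ times the number of $l\in\{1,\dots,k\}$ with $x>\la^{-l}$. So (\ref{sv}) gives
\[
\ls(\la^kB_1/C_1)\le\log\la\sum_{l=1}^k(\nu_l+\nu'_l).
\]
Next, $W=Q_0+\Omega$ and $\Omega\ge H_0$. Hence the $i$th singular value of $W^{1/2}\Omega^{-1/2}$ is at most $(2+\mu_{0,i})^{1/2}$, and $\ls(W^{1/2}\Omega^{-1/2}/\sqrt3)\le\cE_0$. We take $C_0:=\sqrt3\,C_1$. Since $\ls$ is subadditive on products,
\[
\Phi_K(B;W',W)\le\sum_{k=0}^K2^{-k}\Big(\cE_0+\log\la\sum_{l=1}^k(\nu_l+\nu'_l)\Big)\le C\big(\cE(\cS)+\cE(\cS')\big).
\]
This proves (a).

For (b), we have $bb^*\le Q_0\le W$. Also $c^*H_kc\le c^*P_k^{-1}c\le\la^{-k}$, and $c^*Q_0c\le\mu_{0,1}\,c^*P_0^{-1}c\le e^{\cE_0}$. Summing these bounds gives the estimate for $\|c\|_W$.
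\end{proof}

\subsection{Averaging}

\begin{proof}[Proof of Theorem \ref{main}]
For scalars, $\Phi_\infty(\delta)\to0$ as $\delta\to0$. So we can choose $\delta_l>0$ with $\sum_{l\ge1}d^l\Phi_\infty(\delta_l)\le1$. Let $W^\circ$ be the inner product on $\cV$ for which the monomials are orthogonal and $\|\fz^\om\|=\delta_1\cdots\delta_{|\om|}$. Then $\|1\|_{W^\circ}=1$ and $\sum_j\Phi_\infty(L_j;W^\circ,W^\circ)\le1$.

\emph{Step 1: a closed chain of norms.} Fix $m\ge1$, and write $\Phi:=\Phi_{\min(K,m)}$. For $h\ge4m$, apply Lemma \ref{gauss} with $\min(K,m)$ in place of $K$. Let $W_t$ be the restriction of $W(\cS_t)+W^\circ$ to $\cV_m$. When both spaces carry a sum of two inner products, an operator $B$ is a restriction of $B\oplus B$. Hence its value of $\Phi$ is at most the sum of the two separate values. Also $A_j=L_j$ on $\cV_{m-1}$. So Lemmas \ref{gauss} and \ref{interp} provide numbers $a_t\ge0$, with $\sum_{t=0}^ha_t\le C\Theta h$, such that
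\[
W^\circ\le W_t,\qquad|\varphi(q)|\le\|q\|_{W_t},\qquad\log^+\|1\|_{W_t}\le a_t,\qquad\sum_j\Phi(L_j|_{\cV_{m-1}};W_{t+1},W_t)\le a_t ,
\]
the last inequality for $t<h$. In particular, for $|\om|\le m$ and $t\le h-m$,
\[
\log\|\fz^\om\|_{W_t}\le m\log C_0+a_t+\dots+a_{t+m}.
\]
By the pigeonhole principle there is an integer $u\in[h/2,h-m]$ with $a_u+\dots+a_{u+m}\le C\Theta m$. Then $W_u\le C'W^\circ\le C'W_0$ on $\cV_m$, where $C'$ does not depend on $h$. Consequently $\Phi(L_j|_{\cV_{m-1}};W_0,W_u)$ is bounded independently of $h$. Put $t^+=t+1$ for $t<u$, and $u^+=0$. If $h$ is large enough in terms of $m$, then
\begin{equation}\label{cycle}
\frac1{u+1}\sum_{t=0}^u\Big(\log^+\|1\|_{W_t}+\sum_j\Phi(L_j|_{\cV_{m-1}};W_{t^+},W_t)\Big)\le C\Theta ,
\end{equation}
with $C$ independent of $m$.

\emph{Step 2: barycentres.} For $0\le l\le m$, let $W^{(l)}$ be the barycentre of the restrictions of $W_0,\dots,W_u$ to $\cV_l$. Lemma \ref{jensen} shows that a map which is contractive for every $t$ is contractive for the barycentres. We apply this to the identity map $(\cV_l,W_t)\to(\cV_l,W^\circ)$, to the inclusion $\cV_{l-1}\to\cV_l$, and to $\varphi$. This gives
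\begin{equation}\label{bar1}
W^\circ\le W^{(l)},\qquad W^{(l)}|_{\cV_{l-1}}\le W^{(l-1)},\qquad|\varphi(q)|\le\|q\|_{W^{(l)}} .
\end{equation}
Since $t\mapsto t^+$ is a permutation, the restrictions of the $W_{t^+}$ to $\cV_{l-1}$ also have barycentre $W^{(l-1)}$. Apply Lemma \ref{jensen} to the map $\C\to\cV_0$ and to the maps $\la^kL_j/C_0:\cV_{l-1}\to\cV_l$. Together with (\ref{cycle}) this gives
\begin{equation}\label{bar2}
\log^+\|1\|_{W^{(0)}}\le C\Theta,\qquad\sum_j\Phi(L_j|_{\cV_{l-1}};W^{(l-1)},W^{(l)})\le C\Theta\qquad(1\le l\le m).
\end{equation}

\emph{Step 3: limits.} For fixed $l$, (\ref{bar1}) and (\ref{bar2}) bound $W^{(l)}$ above and below, independently of $m$. Let $m\to\infty$ along a diagonal subsequence. We obtain inner products $W^{(l)}$ on $\cV_l$, for all $l$, that satisfy (\ref{bar1}), and satisfy (\ref{bar2}) with $\Phi=\Phi_{K'}$ for every finite $K'\le K$.

By (\ref{bar1}), for each $q$ the norms $\|q\|_{W^{(l)}}$ decrease as $l\to\infty$. Their limit is the norm of an inner product $W\ge W^\circ$ on $\cV$. We have $|\varphi(q)|\le\|q\|_W$ and $\log^+\|1\|_W\le C\Theta$. On any fixed $\cV_{l_0}$, both $W^{(l-1)}$ and $W^{(l)}$ converge to $W$. Restricting (\ref{bar2}) and letting $l\to\infty$, we get
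\[
\sum_j\Phi_{K'}(L_j|_{\cV_{l_0}};W,W)\le C\Theta\qquad\text{for every }l_0 .
\]
Thus $W$ is admissible, and each $L_j$ extends to a bounded operator $A_j$ on the completion. By the max--min principle, the singular values of $A_j$ are the increasing limits of those of its restrictions to the spaces $\cV_{l_0}$. Letting $l_0\to\infty$ and then $K'\to K$ finishes the proof.
\end{proof}

\section{Uniformly meromorphic NC functions}

\subsection{The characteristic at one radius}

\begin{thm}\label{duality}
There is a constant $C$, depending only on $d$, such that $T_f(r)\le C(1+S_f(Cr))$ and $S_f(r)\le C(1+T_f(Cr))$ for all $f\in\fps$ and $r>0$.
\end{thm}

\begin{proof}
The first inequality follows from (\ref{poisson}), Proposition \ref{upper} and (\ref{tensor}).

For the second, take $p=1$ and $K=0$ in Theorem \ref{main}, so that (\ref{profile}) says $\|X_j\|\le\kappa$. We may assume that $\Theta:=1+T_f(\kappa\sqrt d\,C_0r)$ is finite. The series $f(C_0r\fz)$ then satisfies the hypothesis of that theorem. Let $(B,b,c)$ be the resulting realization, and put $A=B/(C_0r)$. Then $f\sim(A,b,c)$ and $\ls(rA_j)=\Phi_0(B_j)$, so that $S_f(r)\le C\Theta$.
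\end{proof}

\subsection{Compact realizations}

Theorem \ref{duality} gives a different realization for each radius. The next lemma combines them.

\begin{lem}\label{glue}
Suppose that, for every $r>0$, $f$ has a realization whose operators have essential norm less than $1/r$. Then $f$ has a compact realization.
\end{lem}

\begin{proof}
Let $\cV'$ be the space of functionals $q\mapsto\varphi(uq)$ with $u\in\cV$. These are bounded for every admissible seminorm. For an admissible $N$, let $e(N)$ be the largest essential norm of the $L_j$ on the completion. Call a seminorm \emph{$N$-compact} if it has the form $\|Jq\|$ for a compact operator $J$ on that completion.

Fix $r$, and take a minimal realization whose seminorm $N_r$ has $e(N_r)<1/r$. By minimality, $\cV$ is dense in its Hilbert space and $\cV'$ is dense in the dual. So there are finitely many $\varphi_i\in\cV'$, including $\varphi$ itself, and $v_{ji}\in\cV$, such that the operators
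\[
B_j:=L_j-\sum_iv_{ji}\,\varphi_i(\cdot):\ \cV\to\cV
\]
have $N_r$-norm at most $1/r$. In particular, for each $v\in\cV$,
\begin{equation}\label{decay}
|\varphi_i(B^\om v)|\le C_v\,r^{-|\om|}.
\end{equation}
We can therefore define
\[
M_r(q)^2:=\sum_{\om,i}\Big(\frac{r^2}{2d}\Big)^{|\om|}|\varphi_i(B^\om q)|^2 .
\]
Then $|\varphi_i(q)|\le M_r(q)$ and $M_r(B_jq)\le\sqrt{2d}\,r^{-1}M_r(q)$. Hence $M_r$ is admissible, $e(M_r)\le\sqrt{2d}/r$, and
\begin{equation}\label{LY}
M_r(L_jq)\le\frac{\sqrt{2d}}r\,M_r(q)+C_r\max_i|\varphi_i(q)| .
\end{equation}

We claim that $M_r$ is $N$-compact for every admissible $N$ with $e(N)<1/(2r)$. On the completion for $N$, each $B_j$ is a finite-rank perturbation of $L_j$. So $B_j=B'_j+F_j$, where $\|B'_j\|\le1/(2r)$ and $F_j$ has finite rank, with range in the image of $\cV$. By (\ref{decay}), the functional $\varphi_iB^\alpha F_j$ has norm $O(r^{-|\alpha|})$. The telescoping identity
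\[
B^\om=B'^{\,\om}+\sum_{\om=\alpha j\beta}B^\alpha F_jB'^{\,\beta}
\]
now shows that $\varphi_iB^\om$ has norm $O(r^{-|\om|})$. There are $d^m$ words of length $m$, so $M_r$ is given by a Hilbert--Schmidt operator. This proves the claim.

Put $r_k=(4d)^k$, and write $M_k$ for $M_{r_k}$. By the claim, $M_k$ is $M_{k+1}$-compact. The functionals in $\cV'$ are $M_1$-bounded, so (\ref{LY}) gives constants $C_k$ with
\[
M_k(L_jq)\le\sqrt{2d}\,r_k^{-1}M_k(q)+C_kM_1(q).
\]
Choose $\theta_k>0$ with $\sum\theta_k(C_k^2+M_k(1)^2)<\infty$, and let $N^2:=\sum\theta_kM_k^2$. Then $N(1)<\infty$, and
\[
N(L_jq)^2\le4d\sum_k\theta_kr_k^{-2}M_k(q)^2+C\,M_1(q)^2 .
\]
So $N$ is finite on $\cV$, by induction on the degree, and it is admissible. Each $M_k$ is $N$-compact, and $r_k\to\infty$. The right side is therefore the quadratic form of a compact operator, and the $L_j$ are compact on the completion.
\end{proof}

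\begin{thm}\label{compact}
For $f\in\fps$ the following are equivalent.
\begin{enumerate}
\item[(i)] $f\in\scr O_0^{\scr C}$.
\item[(ii)] Every slice $f(zX)$ is meromorphic in $\C$, and for every $r>0$,
\[
\sup\Big\{\tfrac1nT(r,f(zX))\ \Big|\ n\ge1,\ X\in\cdn,\ \|X\|_\row\le1\Big\}<\infty .
\]
\item[(iii)] $T_f(r)<\infty$ for every $r>0$.
\end{enumerate}
\end{thm}

\begin{proof}
If $A_j$ is compact, then $\ls(rA_j)<\infty$ for every $r$. So (i) implies (ii), by Proposition \ref{upper} applied to $rX$ and by (\ref{tensor}). By (\ref{poisson}), (ii) implies (iii). If (iii) holds, then $S_f(r)<\infty$ for every $r$, by Theorem \ref{duality}. When $\ls(rA_j)<\infty$, the essential norm of $A_j$ is at most $1/r$. Lemma \ref{glue} now gives (i).
\end{proof}

Condition (iii) involves no analytic continuation, and each $\ell(f(X))$ depends on only finitely many coefficients. This yields a normal family theorem.

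\begin{cor}
Let $(f_m)$ be a sequence in $\fps$ with $\sup_mT_{f_m}(r)<\infty$ for every $r>0$. Then some subsequence converges coefficientwise, and every such limit has a compact realization.
\end{cor}

\begin{proof}
Given $\om=i_1\cdots i_l$, let $X_j$ be the sum of the $(l+1)\times(l+1)$ matrix units $E_{a,a+1}$ over those $a$ with $i_a=j$. Then $\|X\|_\row\le1$, and for any series $g$ the upper right entry of $g(X)$ is $\hat g_\om$. Hence $|\hat g_\om|\le\exp((l+1)T_g(1))$, which gives convergent subsequences. Any limit $f$ satisfies $T_f(r)\le\sup_mT_{f_m}(r)$.
\end{proof}

\begin{remark}
Theorem \ref{compact} concerns functions that are regular at the origin. We do not address the further question, raised in \cite[Section 6.1]{AMS}, of describing the germ of a meromorphic NC function at each irreducible matrix point. Our argument also loses a constant factor in the radius in Theorem \ref{duality}, and we do not know the best one.
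\end{remark}

\section{Schatten classes and order of growth}

\begin{thm}\label{schatten}
Let $0<p<\infty$ and $f\in\fps$. Then $f\in\scr O_0^{\scr T_p}$ if and only if there is a constant $C_f$ such that $\ell(f(X))\le C_f(n+\|X\|^p_{p,\infty})$ for all $n$ and all jointly nilpotent $X\in\cdn$.
\end{thm}

\begin{proof}
For $a\ge0$ we have $\sum_i\log^+(ai^{-1/p})\le\int_0^\infty\log^+(ax^{-1/p})\,dx=a^p/p$. Hence, if $A_j\in\scr T_p$,
\[
\ls(12d\,X_j\otimes A_j)\le\frac{(12d)^p}p\,\|X\|^p_{p,\infty}\sum_is_i(A_j)^p .
\]
Necessity now follows from (\ref{poisson}) and Proposition \ref{upper}.

Conversely, (\ref{profile}) with $K=\infty$ implies $\|X\|^p_{p,\infty}\le\kappa^pn$. So Theorem \ref{main} gives a realization with $\Phi_\infty(A_j)<\infty$. For $0<s\le1$, let $k$ be the least integer with $\la^ks\ge\la C_0$. Then
\[
\Phi_\infty(s)\ge2^{-k}\log\la\ge\big(s/(\la^2C_0)\big)^p\log\la .
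\]
Since $\Phi_\infty(A_j)=\sum_i\Phi_\infty(s_i(A_j))$, it follows that $\sum_i\min\{s_i(A_j),1\}^p<\infty$. Thus $A_j\in\scr T_p$.
\end{proof}

We have $\int_0^\infty\log^+(ar)\,r^{-p-1}dr=a^p/p^2$. By Theorem \ref{duality}, every $f\in\scr O_0^{\scr T_p}$ therefore satisfies
\begin{equation}\label{convclass}
\int_1^\infty T_f(r)\,r^{-p-1}\,dr<\infty .
\end{equation}
In one variable the corresponding classical condition is also sufficient.

\begin{cor}\label{onevar}
Let $d=1$. Then $f\in\scr O_0^{\scr T_p}$ if and only if $f$ is meromorphic in $\C$, regular at $0$, and $\int_1^\infty T(r,f)r^{-p-1}dr<\infty$. Hence $\scr M_0^{\scr T_p}$ is the field of all meromorphic functions for which this integral converges. It contains every function of order less than $p$, but for integer $p$ it does not contain $\exp(z^p)$.
\end{cor}

\begin{proof}
Necessity follows from Proposition \ref{upper} with the scalar $X=r$, by the integral just computed.

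For sufficiency we use a theorem of Miles \cite{Mil}. It states that $f=g_1/g_2$, with $g_i$ entire and $T(r,g_i)\le C\,T(Cr,f)$ for large $r$. After cancelling a power of $z$ we may assume $g_2(0)\ne0$. Products and inverses are realized by finite-rank perturbations of direct sums \cite[Section 3.3]{AMS}. It therefore suffices to treat a non-constant entire function $g=\sum a_mz^m$ for which the integral converges.

Put $u(r)=\log^+\max_{|z|=r}|g(z)|$. Then $u(r)\le3T(2r,g)$, so $\int_1^\infty u(r)r^{-p-1}dr<\infty$. For $m\ge1$ let $\rho_m\ge1$ be the largest $r$ with $u(r)\le u(1)+m$. At most $u(r)$ of the $\rho_m$ are less than $r$, so $\sum\rho_m^{-p}<\infty$. Cauchy's estimate gives
\[
|a_m|\le e^{u(1)+m}\rho_m^{-m}\le e^{u(1)+m}(\rho_1\cdots\rho_m)^{-1}.
\]
Let $(\xi_m)_{m\ge0}$ be an orthonormal basis. Define $A\xi_{m-1}=6\rho_m^{-1}\xi_m$, $c=\xi_0$ and $b^*\xi_m=6^{-m}\rho_1\cdots\rho_m\,a_m$. Then $A\in\scr T_p$, the functional $b^*$ is bounded, and $g\sim(A,b,c)$.

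Finally, the meromorphic functions for which the integral converges form a field. Each of them becomes regular at $0$ after multiplication by a power of $z$. So this field is the field of fractions of $\scr O_0^{\scr T_p}$.
\end{proof}

For uniformly entire $f$, let $M_f(r)$ be the supremum of $\|f(X)\|$ over all matrix tuples with $\|X\|_\row\le r$. The \emph{order} of $f$ is $\limsup_{r\to\infty}\log^+\log^+M_f(r)/\log r$.

\begin{prop}\label{order}
Let $1\le p<\infty$, and let $f\sim(A,b,c)$ with $A\in\scr T_p^d$ jointly quasinilpotent. Then $\log^+M_f(r)=O(r^p\log r)$, so $f$ has order at most $p$.
\end{prop}

\begin{proof}
The non-unital algebra generated by the $A_j$ consists of compact quasinilpotent operators. It therefore leaves a maximal nest of subspaces invariant \cite[Chapters 7 and 8]{RR}. Put $\eps=1/(2dr)$. By Ringrose's theorem \cite[Chapter 3]{Dav}, there is a finite subnest for which all diagonal blocks of all the $A_j$ have norm at most $\eps$. Choose one with the least number $m$ of blocks. Merging two adjacent blocks then produces a block in which some $A_j$ has norm greater than $\eps$. Passing to a block diagonal part does not increase Schatten norms, so $\lfloor m/2\rfloor\eps^p\le\sum_j\|A_j\|_p^p$. Thus $m=O(r^p)$.

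If $\|X\|_\row\le r$, then $X\otimes A=Y+U$, where $Y$ is block diagonal with $\|Y\|\le\frac12$, and $U$ is strictly block triangular with $\|U\|=O(r)$. Therefore
\[
(I-X\otimes A)^{-1}=\sum_{i<m}\big((I-Y)^{-1}U\big)^i(I-Y)^{-1}
\]
has norm at most $(Cr)^m$ for large $r$.
\end{proof}

In several variables, neither (\ref{convclass}) nor any bound on the order implies that a Schatten class realization exists.

\begin{example}\label{palin}
Let $d\ge2$, let $\om^{\mathrm t}$ denote the reversal of a word $\om$, and put
\[
f=\sum_{m\ge1}a_m\sum_{|\om|=m}\fz^\om\fz^{\om^{\mathrm t}},\qquad a_m=e^{-m^{3/2}} .
\]
Then $M_f(r)\le\sum a_m(dr^2)^m$, so $\log^+M_f(r)=O(\log^3r)$. Hence $f$ is uniformly entire of order zero, and (\ref{convclass}) holds for every $p$. We show that $f\notin\scr O_0^{\scr T_p}$ for every $p<\infty$.

Fix $m$, and put $x_l=d^{(m-l)/p}$ for $1\le l\le m$. Take orthonormal vectors $\xi_\alpha$ and $\xi'_\alpha$ for $|\alpha|\le m$, all distinct except that $\xi_\emptyset=\xi'_\emptyset$. Their number is $n\le4d^m$. Define
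\[
X_j\xi_{j\alpha}=x_{|\alpha|+1}\,\xi_\alpha,\qquad X_j\xi'_\alpha=x_{|\alpha|+1}\,\xi'_{j\alpha}\qquad(|\alpha|<m),
\]
and let $X_j$ vanish on the other basis vectors. This tuple is jointly nilpotent. The non-zero singular values of $X_j$ are the $x_l$, with multiplicities $2d^{l-1}$, so $\|X\|^p_{p,\infty}\le2d^m$. The block of $f(X)$ from the span of the $\xi_\alpha$ with $|\alpha|=m$ to the span of the $\xi'_\alpha$ with $|\alpha|=m$ is $a_m(x_1\cdots x_m)^2$ times the identity matrix of size $d^m$. Its determinant is a minor of $f(X)$. Hence, for large $m$,
\[
\frac{\ell(f(X))}{n+\|X\|^p_{p,\infty}}\ge\frac16\Big(\frac{m(m-1)}p\log d-m^{3/2}\Big).
\]
The right side tends to infinity, so the criterion of Theorem \ref{schatten} fails.
\end{example}

\begin{thebibliography}{99}

\bibitem{AMS} M.~L. Augat, R.~T.~W. Martin and E.~Shamovich. Operator realizations of non-commutative analytic functions. arXiv:2404.16675, 2024.

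\bibitem{AMS2} M.~L. Augat, R.~T.~W. Martin and E.~Shamovich. Rings of non-commutative functions and their fields of fractions. arXiv:2509.21270, 2025.

\bibitem{AMST} M.~L. Augat, R.~T.~W. Martin, E.~Shamovich and M.~Tornes. Skew fields of non-commutative meromorphic functions affiliated to finite operator algebras. arXiv:2610.21004, 2026.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om. \emph{Interpolation Spaces: An Introduction}. Springer, 1976.

\bibitem{BR} J.~Berstel and C.~Reutenauer. \emph{Noncommutative Rational Series with Applications}. Cambridge University Press, 2011.

\bibitem{Can} D.~G. Cantor. Power series with integral coefficients. \emph{Bull. Amer. Math. Soc.}, 69:362--366, 1963.

\bibitem{Dav} K.~R. Davidson. \emph{Nest Algebras}. Longman, 1988.

\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen. Random matrices with complex Gaussian entries. \emph{Expo. Math.}, 21:293--337, 2003.

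\bibitem{HRS} J.~W. Helton, R.~Rashidi Far and R.~Speicher. Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints. \emph{Int. Math. Res. Not.}, Art. ID rnm086, 2007.

\bibitem{JS} E.~A. Jonckheere and L.~M. Silverman. A new set of invariants for linear systems: application to reduced order compensator design. \emph{IEEE Trans. Automat. Control}, 28:953--964, 1983.

\bibitem{KVV} D.~S. Kaliuzhnyi-Verbovetskyi and V.~Vinnikov. \emph{Foundations of Free Noncommutative Function Theory}. American Mathematical Society, 2014.

\bibitem{Kar} V.~Kargin. Fuglede--Kadison determinants of shifted matrix semicircles. arXiv:2610.15180, 2026.

\bibitem{KMT} A.~Karoobi, R.~T.~W. Martin and M.~Tornes. Operator realizations about a matrix-centre. arXiv:2509.08921, 2025.

\bibitem{KN} G.~Kempf and L.~Ness. The length of vectors in representation spaces. In \emph{Algebraic Geometry}, Lecture Notes in Math. 732, pages 233--243. Springer, 1979.

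\bibitem{KVVo} I.~Klep, V.~Vinnikov and J.~Vol\v{c}i\v{c}. Local theory of free noncommutative functions: germs, meromorphic functions, and Hermite interpolation. \emph{Trans. Amer. Math. Soc.}, 373:5587--5625, 2020.

\bibitem{MS} T.~Mai and R.~Speicher. Fuglede--Kadison determinants of matrix-valued semicircular elements and capacity estimates. arXiv:2406.15922, 2024.

\bibitem{Mil} J.~Miles. Quotient representations of meromorphic functions. \emph{J. Analyse Math.}, 25:371--388, 1972.

\bibitem{MiSp} J.~A. Mingo and R.~Speicher. \emph{Free Probability and Random Matrices}. Springer, 2017.

\bibitem{Nev} O.~Nevanlinna. Growth of operator valued meromorphic functions. \emph{Ann. Acad. Sci. Fenn. Math.}, 25:3--30, 2000.

\bibitem{RR} H.~Radjavi and P.~Rosenthal. \emph{Simultaneous Triangularization}. Springer, 2000.

\bibitem{Stu} K.-T. Sturm. Probability measures on metric spaces of nonpositive curvature. In \emph{Heat Kernels and Analysis on Manifolds, Graphs, and Metric Spaces}, Contemp. Math. 338, pages 357--390. American Mathematical Society, 2003.

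\end{thebibliography}

\end{document}
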